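# Dynamical attractors of pulse-driven memristive networks: from fixed points to arbitrary dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a resistor in series with a set of parallel threshold-type memristors, driven by a fixed train of alternating-polarity pulses, can reproduce arbitrary discrete-time dynamics. For every continuous map of a cube of any dimension, there is such a network whose time-averaged dynamics has an attracting set with a return map arbitrarily close to the given one. Passive non-volatile networks can therefore sustain slow oscillations and chaos. Three parallel memristors suffice for a limit cycle, while two do not. In contrast, every series network converges to a fixed point from any initial state. We also derive a necessary and sufficient condition for a regular fixed point of any network to be an attractor.

## Introduction

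Trains of narrow alternating-polarity pulses offer a way to program memristors [1] without monitoring their state. This approach is due to Pershin and Slipko [2], who found that the time-averaged state may settle at a fixed-point attractor. They gave local conditions for such attractors and applied them to a resistor in series with one or two threshold-type memristors. Later studies addressed transients [3], window functions [4], and the coexistence of several stable states in one cell [5].

For networks, Lyapunov functions have been studied for current-controlled devices under constant bias [6,7], and a mixed potential is available for RLC circuits with ideal memristors [8]. Memristive oscillators without reactive components are also known, but they use active gates [9,10] or volatile devices [11]. To our knowledge, no attractor other than a fixed point has been established for the time-averaged dynamics of resistors and non-volatile memristors.

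Here we keep the device model and the drive of Ref. [2] and ask which attractors are possible. Our main finding is that, up to an arbitrarily small error, *every continuous map occurs as a return map*. The network needs only two terminals and one resistor. It generates its own clock and evaluates the map once per clock cycle. We also replace the local conditions of Ref. [2] by an exact criterion for any topology, and we prove global convergence for series networks of any length.

Throughout, memristor $j$ follows the threshold model [2,12]

$$R_j=R_{\mathrm{off},j}+x_j(R_{\mathrm{on},j}-R_{\mathrm{off},j}),\qquad \dot x_j=k_jh_j(V_j),\tag{1}$$

$$h_j(V)=(V-V_{\mathrm{on},j})_+-(V_{\mathrm{off},j}-V)_+ .\tag{2}$$

Here $y_+=\max(y,0)$, $0\le x_j\le1$, $k_j>0$, $0<R_{\mathrm{on},j}<R_{\mathrm{off},j}$ and $V_{\mathrm{off},j}<0<V_{\mathrm{on},j}$. We write $g_j=1/R_j$. All state equations are *clipped*: a derivative is set to zero when it points out of the allowed interval.

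A single source $V(t)$ applies, in each period $T$, a pulse $V_+>0$ of width $\tau_+$ and a pulse $V_-<0$ of width $\tau_-$. We assume that $\kappa=V_+\tau_++V_-\tau_-$ is nonzero, and we orient the source so that $\kappa>0$.

The next two sections set up the averaged equations and classify their fixed points. The main construction is given in Sec. *Parallel networks with prescribed dynamics*. Series networks, the smallest parallel oscillator and a chaotic network are treated in Sec. *Examples*.

## Time-averaged dynamics

In a connected network of resistors and memristors, $V_j=v_j(\mathbf x)V(t)$, where $v_j$ is the voltage across memristor $j$ for a unit source. Averaging over a period gives

$$\dot x_j=\frac{k_j}{T}\left[\tau_+h_j(V_+v_j)+\tau_-h_j(V_-v_j)\right].\tag{3}$$

One estimate will justify all our approximations. Let $\mathbf x$ and $\tilde{\mathbf x}$ solve clipped equations with right-hand sides $\mathbf f(\mathbf x,t)$ and $\mathbf f(\tilde{\mathbf x},t)+\mathbf e(t)$, where $\mathbf f$ is Lipschitz in the state. Each coordinate is obtained from the integral of its right-hand side by the Skorokhod map on an interval. This map is Lipschitz in the supremum norm [13]. Gronwall's inequality then gives, on a bounded time interval,

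$$\max_t|\mathbf x-\tilde{\mathbf x}|\le \mathrm{const}\cdot\Big(|\mathbf x(0)-\tilde{\mathbf x}(0)|+\max_t\Big|\int_0^t\mathbf e\,dt'\Big|\Big).\tag{4}$$

For a pulse-driven solution, the difference $\mathbf e$ between the right-hand sides of Eqs. (1) and (3) integrates to $O(T^2)$ over each period. Thus, at fixed $\tau_\pm/T$, Eq. (3) is accurate to $O(T)$ on bounded intervals.

In series and parallel networks, each memristor is either *forward* ($\sigma_j=1$, $v_j>0$) or *reversed* ($\sigma_j=-1$, $v_j<0$). Put $A=V_+\tau_+/T$, $B=|V_-|\tau_-/T$ and $\rho=A/B>1$. Equation (3) becomes

$$\dot x_j=\sigma_jk_j\psi_j(|v_j|),\qquad \psi_j(v)=A(v-\alpha_j)_+-B(v-\beta_j)_+ .\tag{5}$$

The pair $(\alpha_j,\beta_j)$ equals $(V_{\mathrm{on},j}/V_+,\,|V_{\mathrm{off},j}|/|V_-|)$ for a forward device and $(|V_{\mathrm{off},j}|/V_+,\,V_{\mathrm{on},j}/|V_-|)$ for a reversed one. Any positive pair can be realized with either polarity.

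The function $\psi_j$ changes sign at most once, so that $(v-\theta_j)\psi_j(v)\ge0$. Here $\theta_j=(A\alpha_j-B\beta_j)/(A-B)$ if $\beta_j<\alpha_j$, and $\theta_j=0$ otherwise. In particular, the choice $\alpha_j=\theta_j-\lambda$, $\beta_j=\theta_j-\rho\lambda$ with $\lambda>0$ gives

$$\psi_j(v)=\frac{\kappa}{T}\,\chi_\lambda(v-\theta_j),\qquad 
\chi_\lambda(y)=\begin{cases}y,&y\ge-\lambda,\\ 0,&y\le-\rho\lambda,\end{cases}\tag{6}$$

with $\chi_\lambda$ linear in between.

## Fixed points of arbitrary networks

Consider a fixed point of Eq. (3) in a network of any topology. We call it *regular* if every memristor is of one of two kinds.

- A *pinned* memristor has $x_j=0$ or $1$, with the right-hand side of Eq. (3) pointing strictly outward.
- A *free* memristor has $0<x_j<1$, and both pulses drive it strictly beyond its thresholds, as assumed in Ref. [2].

After a small displacement, pinned memristors return to their limits in a short time and stay there while the state remains nearby. Stability is therefore decided by the free ones. For these, the right-hand side of Eq. (3) has slope $k_j\kappa/T$ in $v_j$, for either sign of $v_j$.

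To first order, a change $\delta g_l$ acts as a current source $v_l\delta g_l$ across branch $l$. Hence

$$\delta v_j=-\sum_lZ_{jl}v_l\,\delta g_l,\qquad Z=M^{\mathsf T}L^{-1}M .$$

Here $L$ is the positive-definite grounded conductance matrix of the network with the source shorted, and $M$ contains the incidence vectors of the free branches. The matrix $Z$ is positive-definite exactly when the free branches and the source form no loop.

Suppose there is no loop. The Jacobian is $-(\kappa/T)\,\mathrm{diag}(k_j)\,Z\,\mathrm{diag}(v_jg_j')$, where $g_j'=dg_j/dx_j>0$. It is similar to the symmetric matrix

$$-Z^{1/2}\,\mathrm{diag}\!\left(\kappa v_jk_jg_j'/T\right)Z^{1/2}.$$

By Sylvester's law of inertia, its eigenvalues are real and nonzero, with the same signs as the numbers $-\kappa v_j$.

Suppose instead that there is a loop, and let $c_j$ be a small current circulating in it. Changing each $g_j$ by $c_j/v_j$ leaves all node voltages exactly unchanged. The fixed point then lies on a curve of fixed points and is not asymptotically stable. We have obtained the following criterion.

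**Result 1.** *A regular fixed point is asymptotically stable if and only if the free memristors and the source form no loop and $\kappa v_j>0$ for every free memristor. In the absence of such a loop, the spectrum is real, and the number of unstable directions equals the number of free memristors with $\kappa v_j<0$.*

The rates $k_j$ do not enter this criterion. The symmetrized-Jacobian condition of Ref. [2] is thus sufficient but not necessary. For two memristors in series it fails at large $k_1/k_2$, whereas the attractor persists.

## Parallel networks with prescribed dynamics

Now let $N$ memristors be connected in parallel and driven through a resistor $R$. All of them see the voltage

$$|v_j|=v=\Big(1+R\sum_lg_l\Big)^{-1}.\tag{7}$$

Given a continuous map $F:[0,1]^d\to[0,1]^d$, we look for a network in which $d$ of the states are repeatedly replaced by their image under $F$, up to a prescribed error. We first simplify the equations. We then show that a suitable waveform evaluates $F$, and finally we make the network generate that waveform itself.

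### Weakly switching memristors

Consider the auxiliary system

$$\dot q_j=K_j\chi_{\lambda_j}(u-\vartheta_j),\qquad 0\le q_j\le Y_j,\qquad u=u_0-\sum_j\sigma_jq_j,\tag{8}$$

with arbitrary $K_j,\lambda_j,Y_j>0$, real $\vartheta_j,u_0$, and $\sigma_j=\pm1$. Every such system is a limit of parallel networks. To see this, put $q_j=Y_jx_j$ for forward devices and $q_j=Y_j(1-x_j)$ for reversed ones, and choose

$$R_{\mathrm{off},j}=NR,\qquad R_{\mathrm{on},j}=NR(1-4N\varepsilon Y_j).$$

Equation (7) gives

$$v=\tfrac12-\varepsilon\sum_jY_jx_j+O(\varepsilon^2)=v_0+\varepsilon u+O(\varepsilon^2),$$

where $v_0=\tfrac12+O(\varepsilon)$ is a constant. Take

$$\theta_j=v_0+\varepsilon\vartheta_j,\quad \alpha_j=\theta_j-\varepsilon\lambda_j,\quad \beta_j=\theta_j-\rho\varepsilon\lambda_j,\quad k_j=\frac{K_jT}{\varepsilon\kappa Y_j}.$$

All device parameters are admissible for small $\varepsilon$. Since $\chi_{\varepsilon\lambda}(\varepsilon y)=\varepsilon\chi_\lambda(y)$, Eq. (5) reduces to Eq. (8) with a uniform $O(\varepsilon)$ correction to the argument of $\chi$.

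### Registers

Computing in place with memristors that share a load resistor is the idea of stateful logic [14]. We need an analog version. Take $n=2d+4$ devices, called registers. Register 1 is forward with range $[0,n]$, and the others are reversed with range $[0,1]$. Their signed sum $S=q_1-\sum_{j>1}q_j$ satisfies $|S|\le n$. We write $[y]=\min(1,\max(0,y))$.

An *elementary operation* lets one register obey $\dot q_j=c-S$ for a time $t$, with a chosen constant $c$, while the others stay fixed. Three kinds are used.

- *Reset.* With $c=-n-1$ and $t=n+1$, the register reaches zero and is then pushed against this limit for at least one unit of time.
- *Balance.* With $j=1$ and $c=0$, one obtains $|S|\le ne^{-t}$. We first treat this as $S=0$.
- *Write.* For $j>1$, the difference $c-S$ grows as $e^t$ until the register saturates. The outcome is $q_j\leftarrow[q_j+G(c-S)]$, with any gain $G=e^t-1>0$.

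These operations produce the instruction

$$q_l\leftarrow[q_l+\gamma q_j+c]\qquad(j,l>2,\ j\ne l)\tag{9}$$

for any real $\gamma\neq0$ and $c$, while changing no other register except 1 and 2. Let $y$ be the initial value of $q_j$, and proceed as follows.

1. Reset register 2, balance, and reset register $j$. Now $S=y$.
2. Write to register 2 with $G=1$ and constant $1$. Now $q_2=1-y$ and $S=2y-1$.
3. Balance and reset register 2. Now $S=1-y$.
4. Write to register $j$ with $G=1$ and constant $1$. This restores $q_j=y$ and gives $S=1-2y$.

Insert a write to register $l$, with $G=|\gamma|/2$ and a suitable constant, after step 2 if $\gamma<0$ or after step 4 if $\gamma>0$. This yields Eq. (9). In the first case, the balance in step 3 absorbs the change of $S$.

By Cybenko's theorem [15], linear combinations of the functions $[\ell(\boldsymbol\xi)]$, with $\ell$ affine, are dense in $C([0,1]^d)$. Approximate each component of $F$ by such a combination. After a small perturbation, all coefficients are nonzero.

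A finite sum can be accumulated by Eq. (9) without clipping if it is stored as $\tfrac12+\zeta\times(\text{sum})$ with small $\zeta$. A further instruction with $\gamma=1/\zeta$ transfers the clipped sum to an emptied register. We keep $\boldsymbol\xi$ in $d$ *data registers*, use two registers to form each $[\ell(\boldsymbol\xi)]$, and use $d$ more to accumulate the components of $F$. The results are then transferred to the data registers. The program ends by resetting all non-data registers in decreasing order of their indices.

Every operation is a continuous map of the compact box of register states. Finite but long balancing times therefore add an arbitrarily small error.

Next we realize this program with one control signal, by putting $u=w(t)-S$ in Eq. (8). Let $C$ be the largest $|c|$ among its elementary operations, and let $\Lambda=C+n$. Choose

$$\lambda_j=\Lambda,\qquad \vartheta_j=j(\rho+1)\Lambda,\qquad K_j=\Omega^j .\tag{10}$$

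To perform an operation on register $j$, hold $w=\vartheta_j+c$ for the time $t/K_j$. Then $|u-\vartheta_j|\le\Lambda$, so that $\dot q_j=K_j(c-S)$. Registers $i>j$ are frozen, because $u-\vartheta_i\le-\rho\Lambda$. Registers $i<j$ move at a rate $O(K_j/\Omega)$. By Eq. (4), applied in the time variable scaled by $K_j$, the error vanishes as $\Omega\to\infty$.

Fix a large $\Omega$ and replace the jumps of $w$ by short linear ramps, whose effect is again controlled by Eq. (4). We obtain a continuous piecewise-linear $w\ge0$ that starts and ends at zero and evaluates $F$ to any desired uniform accuracy. The final resets remain exact. Each non-data register $j$ is pushed against zero for a positive time, and afterwards $u\le\vartheta_j-1$, so it cannot rise again.

### Clock

We now add devices that generate $w$. Their $\lambda_j$ are taken so large that $\chi$ is linear over the whole range of $u$. Two reversed devices $a,b\in[0,4]$ serve as switches, and several devices $s_i\in[0,r_i]$ serve as timers:

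$$\dot a=u-2,\qquad \dot b=u+2,\qquad \dot s_i=u,\tag{11}$$

$$u=-1+a+b+z-S,\qquad z=\sum_ic_is_i .\tag{12}$$

A timer with a weight $c_i$ of either sign has the form (8), with $q_i=|c_i|s_i$, $K_i=|c_i|$ and $\sigma_i=-\operatorname{sgn}c_i$. The sum $z$ is a Prandtl–Ishlinskii operator [16] acting on $\int u\,dt$.

If the timers start empty and $u>0$, then

$$z=W(s)=\sum_ic_i\min(s,r_i),\qquad s=\int u\,dt .$$

Every continuous piecewise-linear function that vanishes at zero and is eventually constant has this form. We choose $W=0$ for $s\le70$, and $W=\eta\,w(s-70)$ for the duration of the program. Immediately afterwards, $W$ falls linearly to its final value $-6$ over an interval of length $1/20$. The end of this interval is the largest $r_i$.

The ranges and the $\lambda_j$ of the registers are multiplied by $\eta$. Their thresholds become $7+\eta\vartheta_j$ and their rates $7K_j$. We take $\eta$ so small that $|S|\le\eta n\le0.1$ and $\eta w\le0.1$. By Eq. (10), the registers are frozen for $u\le7+\eta n$, and hence whenever $z\le0$.

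Start with $a=0$, $b\le1/2$ and empty timers. Half of a clock cycle consists of three stages.

*Switching.* While $z=0$, the switch $b$ rises at a rate of at least $0.9$ and reaches 4 before $t=4.5$. Then $u\ge2.9$, so $a$ reaches 4 before $t=9$. The signal $u$ changes sign once, and the timers start at that moment. Since $s<9\times7.1<70$, we indeed have $z=0$ throughout this stage.

*Computation.* Now $u=7+W(s)-S\ge6.9$, and both switches stay pinned. The variables $\hat q_j=q_j/\eta$ and $\hat S=S/\eta$ obey

$$\frac{d\hat q_j}{ds}=\frac7u\,K_j\,\chi_\Lambda\big(w(s-70)-\hat S-\vartheta_j\big),\qquad \frac7u=1+O(\eta).$$

By Eq. (4), the program is executed with an additional error $O(\eta)$. For small $\eta$, its final resets are still exact.

*Release.* While $W$ falls, $b=4$ and $u\ge a-3.1$. As long as $a\ge3.6$, we have $u\ge0.5$ and $\dot a\ge-1.5$. The fall therefore takes a time of at most $0.1$, and $a$ stays at or above $3.85$. At its end all timers are full.

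Equations (11) and (12) are invariant under

$$(a,\,b,\,s_i,\,u,\,S)\to(4-b,\ 4-a,\ r_i-s_i,\ -u,\ -S).$$

This transformation maps the state just reached to one with $a=0$, $b\le0.15$ and empty timers. The same three estimates thus describe the second half of the cycle. In that half $z=-6-W\le0$, so the registers stay frozen. It ends with $a=0$, $b\le0.15$ and empty timers.

Finally, $b$ rises to $1/2$ at a rate between $0.9$ and $1.6$. This last stretch takes a time longer than $0.2$, during which $u\le-0.4$.

### Return map

Let $\Sigma$ be the set of states with $a=0$, $b=1/2$, empty timers and empty non-data registers. It is a $d$-dimensional cube whose coordinates are the data $\xi_i=\hat q_i=1-x_i$. We have shown that system (8) takes $\Sigma$ back to $\Sigma$ in a bounded time, and that the resulting map is as close to $F$ as desired.

Now pass to the actual network with small $\varepsilon$. By Eq. (4), a solution of Eq. (3) that starts on or near $\Sigma$ stays close to a solution of Eq. (8) for the whole cycle. It also returns to $\Sigma$ *exactly*, for the following reasons.

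- Each non-data register is pushed against zero during its last reset, at a rate and for a time independent of $\varepsilon$. It therefore reaches zero. Afterwards $u$ stays below its threshold by a fixed margin, so it remains there.
- The same argument applies to $a$ and to the timers during the last stretch.
- The switch $b$ crosses $1/2$ with positive speed. The arrival time and the arrival point are thus continuous functions of the initial state.

The exact pulse-driven solution differs from the averaged one by $O(T)$ over a cycle, uniformly in the initial state and the phase of the pulses. For small $T$, it lies in the same neighborhood of $\Sigma$ at the arrival time of the averaged solution. The argument can then be repeated indefinitely without accumulating error in the auxiliary devices.

The parameters were fixed in the following order: the program, the balancing times, $\Omega$, the ramps, $\eta$, $\varepsilon$ and $T$. This proves our main result.

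**Result 2.** *Fix $R>0$, and fix $V_\pm$ and $\tau_\pm/T$ with $\kappa\neq0$. For every continuous $F:[0,1]^d\to[0,1]^d$ and every $\delta>0$, there exist a network of parallel threshold-type memristors in series with $R$ and a $d$-dimensional cube $\Sigma$ in its state space with the following properties.*

*(a) Every solution of Eq. (3) that starts on or near $\Sigma$ arrives at $\Sigma$ after one clock cycle. The return map $P:\Sigma\to\Sigma$ is continuous, and $\max|P-F|<\delta$.*

*(b) If $T$ is small enough, every exact pulse-driven solution that starts near $\Sigma$ at $t_0=0$ is near $\Sigma$ again at times $t_1<t_2<\dots\to\infty$. These times depend continuously on the initial state, and $|\boldsymbol\xi(t_{m+1})-F(\boldsymbol\xi(t_m))|<\delta$ for all $m$.*

The averaged trajectories through $\Sigma$ form a compact set that absorbs a neighborhood of itself and contains no fixed point.

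## Examples

### Resistor and memristors in series

Consider a resistor $R>0$ in series with any number of memristors of arbitrary polarities. Here $|v_j|=R_jI$, with $I=(R+\sum_jR_j)^{-1}$. Let the superscripts $\pm$ denote upper and lower limits as $t\to\infty$, and put $\nu=I^+/I^-$.

Suppose $R_j^-<r<R_j^+$. Then $R_j$ passes through every neighborhood of $r$ in both directions at arbitrarily late times. The function $\psi_j(R_jI)$ takes both signs during these passages, so that $rI^-\le\theta_j\le rI^+$. Letting $r$ approach $R_j^\pm$, we find $R_j^+\le\nu R_j^-$. This also holds trivially if $R_j$ converges. Consequently,

$$\nu\le\frac{R+\sum_jR_j^+}{R+\sum_jR_j^-}\le\frac{R+\nu\sum_jR_j^-}{R+\sum_jR_j^-}.$$

Since $R>0$, this forces $\nu=1$, and every $R_j$ converges.

In the regime of Ref. [2], all devices are forward and both pulses always exceed their thresholds. Put $p_j=V_{\mathrm{on},j}\tau_++V_{\mathrm{off},j}\tau_-$ and $X=1/I$. At a fixed point, $R_j$ equals $p_jX/\kappa$ clipped to $[R_{\mathrm{on},j},R_{\mathrm{off},j}]$. With this substitution, $(R+\sum_jR_j)/X$ is strictly decreasing in $X$ and must equal one. The fixed point is therefore unique.

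**Result 3.** *Every time-averaged trajectory of a series network converges to a fixed point. In the regime of Ref. [2], this point is unique. It is given by $R_j=Rp_j/(\kappa-\sum_lp_l)$ whenever these values lie in the allowed ranges.*

### Resistor and three parallel memristors

Oscillations do not require weak switching. Take $R=1$ kΩ, $V_+=-V_-=4$ V, $\tau_+=2\tau_-$, and the following devices, with $0<\mu\le10^{-4}$.

| $j$ | polarity | $R_{\rm on}$ (kΩ) | $R_{\rm off}$ (kΩ) | $V_{\rm on}$ (V) | $V_{\rm off}$ (V) | $k_j$ | $\theta_j$ |
|---|---|---|---|---|---|---|---|
| 1 | reversed | 2 | 10 | 0.6 | −1.2 | $k$ | 0.45 |
| 2 | reversed | 2 | 10 | 0.4 | −1.2 | $k$ | 0.5 |
| 3 | forward | 1 | 10 | 1.2 | −0.5 | $\mu k$ | 0.475 |

With $y_j=R/R_j$, we have $1/v=1+y_1+y_2+y_3$. Since $v\ge1/3>\alpha_j=0.3$, all thresholds are always exceeded. In the time unit $T/(k\kappa)$,

$$\dot x_1=\theta_1-v,\qquad \dot x_2=\theta_2-v,\qquad \dot x_3=\mu(v-\theta_3).$$

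Moreover, $dy_j/dx_j\ge0.08$ for all $j$, and $|\dot y_3|<3\times10^{-4}$. We follow the trajectory from the point $Q$ with $x_1=x_2=0$ and $y_3=0.8$, where $v=\theta_2$.

1. While $v\ge\theta_3$, the state $x_1$ is pinned, and $x_2,x_3$ increase with $\dot x_2+\dot x_3/\mu=0.025$. Thus $v$ reaches $\theta_3$ in finite time. Neither device saturates, because $1/v$ grows by less than $0.11$.
2. Until $x_2=1$, we have $\dot y_2\ge0.002>|\dot y_3|$, so $v$ keeps falling and $x_1$ does not decrease. This takes at most 40 time units. For 100 time units $y_3\ge0.77$, so afterwards $v\le0.422$, and $x_1$ reaches 1 within 36 more.
3. With $x_1=x_2=1$ pinned, $y_3$ decreases to $2/9$, where $v=\theta_1$.
4. Now $x_1$ and $x_3$ decrease until $v=\theta_3$. Neither saturates, because $1/v$ drops by less than $0.12$.
5. Until $x_1=0$, we have $\dot y_1\le-0.002$, so $v$ keeps rising and $x_2$ does not increase. This takes at most 40 time units. For 100 time units $y_3\le0.253$, so afterwards $v\ge0.539$, and $x_2$ reaches 0 within 26 more.
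6. With $x_1=x_2=0$ pinned, $y_3$ increases to $0.8$, and the trajectory returns to $Q$.

Any state close to an interior point of the last arc lands on that arc in a short time. By Eq. (4), all trajectories near this periodic orbit merge with it in finite time. The network also has a fixed point at $x_1=0$, $x_2=1$, $v=\theta_3$, which is an attractor by Result 1.

Two parallel memristors cannot oscillate. On a periodic orbit both would have to move, since a scalar autonomous equation has no cycles. The function $U=v/R+\sum_j\theta_j^2g_j$, analogous to the Lyapunov function of Physarum dynamics [17], satisfies

$$\dot U=\sum_j(\theta_j^2-v^2)\,\dot g_j .$$

For equal polarities, $U$ is strictly monotone while the state moves, which excludes a cycle.

It remains to consider device 1 forward and device 2 reversed. If $\theta_1\le\theta_2$, Eq. (5) gives $\dot v\le\mathrm{const}\cdot(v-\theta_1)$ for $v>\theta_1$, so $v$ cannot cross $\theta_1$ upward. If $\theta_1\ge\theta_2$, it gives $\dot v\ge-\mathrm{const}\cdot(\theta_1-v)$ for $v<\theta_1$, so $v$ cannot cross $\theta_1$ downward. A periodic motion of $x_1$ requires both crossings.

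**Result 4.** *The network in the table has a stable limit cycle coexisting with a fixed-point attractor. No resistor in series with fewer than three parallel threshold-type memristors has a nonconstant periodic solution of Eq. (3).*

### Chaotic network

Apply Result 2 with $d=1$ and $\delta=1/5$. Let $F$ be the piecewise-linear map with $F(i/5)=0$ for even $i$ and $F(i/5)=1$ for odd $i$. Put $J_0=[1/5,2/5]$ and $J_1=[3/5,4/5]$.

Suppose that, on some closed interval of initial data in $\Sigma$, the value $\xi(t_m)$ ranges exactly over $J_0$ or $J_1$. On that interval, $\xi(t_{m+1})$ takes values below $1/5$ and above $4/5$. By continuity, there is a closed subinterval on which it ranges exactly over whichever of $J_0,J_1$ we choose. Intersecting these nested intervals shows that *every infinite sequence of visits to $J_0$ and $J_1$ is realized by some initial state*. The argument applies to both the averaged and the exact pulse-driven dynamics.

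For the averaged dynamics, each of $P(J_0)$ and $P(J_1)$ contains $J_0\cup J_1$. Hence $P$ has periodic points of all periods and topological entropy at least $\ln2$ [18]. Using more folds in $F$ makes the entropy arbitrarily large.

## Conclusion

The attractors of pulse-driven resistor–memristor networks go far beyond fixed points. A single resistor with parallel threshold-type memristors can approximate any continuous return map, and three memristors already give a limit cycle. Series networks always converge, and the stability of a regular fixed point in any network is decided by loops and polarities alone. For feedback-free programming, this means that a locally stable target state does not guarantee convergence: the three-memristor example has such a state and can nevertheless oscillate forever.

The universal construction is an existence proof. It uses on/off ratios close to one, finely adjusted thresholds and widely separated rates. Its approximation is uniform and does not control derivatives, so it establishes topological chaos on an attracting set but not that almost every trajectory is chaotic. Whether universality persists at a prescribed large on/off ratio remains open.

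## References

[1] L. O. Chua and S. M. Kang, Proc. IEEE **64**, 209 (1976).

[2] Y. V. Pershin and V. A. Slipko, EPL **125**, 20002 (2019); arXiv:1808.07947.

[3] V. A. Slipko and Y. V. Pershin, arXiv:1904.08142.

[4] V. A. Slipko and Y. V. Pershin, arXiv:1811.06649.

[5] A. Ascoli *et al.*, Sci. Rep. **14**, 5626 (2024).

[6] F. Caravelli, arXiv:1712.07046.

[7] F. Barrows, F. Sheldon and F. Caravelli, arXiv:2402.16015.

[8] M. Di Marco, M. Forti, L. Pancioni, G. Innocenti and A. Tesi, arXiv:2606.04638.

[9] M. Zidan *et al.*, Electron. Lett. **47**, 1220 (2011).

[10] Y. V. Pershin, S. N. Shevchenko and F. Nori, Sci. Rep. **6**, 26155 (2016).

[11] Y. V. Pershin, arXiv:1909.07629.

[12] Y. V. Pershin, S. La Fontaine and M. Di Ventra, Phys. Rev. E **80**, 021926 (2009).

[13] L. Kruk, J. Lehoczky, K. Ramanan and S. Shreve, Ann. Probab. **35**, 1740 (2007).

[14] J. Borghetti *et al.*, Nature **464**, 873 (2010).

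[15] G. Cybenko, Math. Control Signals Syst. **2**, 303 (1989).

[16] M. Brokate and J. Sprekels, *Hysteresis and Phase Transitions* (Springer, 1996).

[17] A. Karrenbauer, P. Kolev and K. Mehlhorn, arXiv:1901.07231.

[18] L. S. Block and W. A. Coppel, *Dynamics in One Dimension* (Springer, 1992).
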